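\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\toP}{\stackrel{P}{\to}}
\newcommand{\tod}{\stackrel{d}{\to}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sign}{sign}

\title{Cox estimation in proportional dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

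\begin{abstract}
The maximum partial likelihood estimator is studied for right-censored data when the number of Gaussian covariates is a fixed fraction of the sample size. Its behavior in this regime has been predicted by the non-rigorous replica method, through three scalar equations coupled with a functional equation for a cumulative hazard. We prove the prediction, with no penalty and no truncation of the time axis. The main tool is a decomposition of the partial likelihood and of its gradient into independent terms, obtained by conditioning on order statistics as in the theory of extreme Kaplan--Meier integrals. The estimator is shown to exist below an explicit critical ratio of dimension to sample size, and not above it. Below that ratio the replica equations have exactly one solution, which determines the limits of the coefficients, the Breslow estimator and the residuals. As an application, the partial likelihood ratio statistic is shown to have a rescaled chi-square limit, with a scale that can be estimated from the data.
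\end{abstract}

\section{Introduction}

Cox regression \cite{cox} is the standard way of relating censored lifetimes to covariates. In medical studies the number of covariates $p$ is often a sizeable fraction of the sample size $n$, and an even larger fraction of the number of observed events. The fitted coefficients then tend to be inflated, the usual tests are miscalibrated, and the estimator may fail to exist. Practitioners guard against this with simulation-based rules on the number of events per variable \cite{peduzzi}. An exact description of these effects makes it possible to correct for them.

For fixed $p$ the theory of the partial likelihood is classical \cite{tsiatis,ag}, and for sparse coefficients penalized versions are well understood \cite{huang}. Without sparsity, and with $p/n\to\kappa>0$, precise results are available for robust regression \cite{elkaroui,tah} and logistic regression \cite{cs,sc,scc}. For Cox regression, Coolen et al.\ \cite{coolen} and, under censoring, Massa, Mozeika and Coolen \cite{mmc} derived a system of limiting equations with the replica method of statistical physics. To the best of our knowledge its correctness has remained a conjecture; see \cite{massa}. We prove it here.

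The obstacle is that the partial likelihood is not a sum of terms involving one observation each. Every term contains an average over a risk set, the last risk sets have only a few members, and the linear predictors being exponentiated are unbounded and depend on the whole sample.

We deal with this by adapting the approach of Bladt and Rodionov \cite{br} to extreme Kaplan--Meier integrals, which builds on \cite{stute}. They condition on an upper order statistic, so that the larger observations and their concomitants become an i.i.d.\ sample. A nonlinear functional of that sample is then replaced by a sum of independent terms, with an error that is uniform in the threshold, first for truncated integrands and then in general. A risk set is a sample of the same kind. We need the replacement only to first order, but at all $n$ thresholds, and for the gradient as well as the value. Since our integrand is itself fitted to the data, we remove the truncation by convex duality in place of variance bounds.

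Our main result is Theorem~\ref{T:limit}, which establishes the replica prediction. It is accompanied by the following results.
\begin{enumerate}
\item The partial likelihood converges, in a sense strong enough for minimization over $\R^n$, to an explicit convex functional (Theorems~\ref{T:key} and \ref{T:lift}).
\item Existence of the estimator has a sharp threshold $\kappa^*$, given by an isotonic least squares problem (Theorem~\ref{T:phase}). The replica equations have a unique solution for $\kappa<\kappa^*$ and none for $\kappa>\kappa^*$ (Theorem~\ref{T:system}).
\item Contrasts are asymptotically normal and the likelihood ratio statistic is asymptotically a multiple of a chi-square variable. Both limits can be calibrated from a single fit (Corollaries~\ref{C:normal} and \ref{C:obs}, Theorem~\ref{T:lrt}).
\end{enumerate}
None of these results requires the proportional hazards assumption to be correct.

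The closest earlier work is as follows. Zhang, Zhou and Ye \cite{zzy} first applied Gaussian comparison inequalities to the partial likelihood. They describe the existence boundary through a random quadratic program of size $n$. Their description of the estimator rests on the limit of a Moreau envelope of the partial likelihood, which is assumed to exist and is evaluated numerically. Corollary~\ref{C:moreau} proves that this limit exists and identifies it. Massa \cite{massa} treats rigorously the ridge-penalized piecewise exponential model, whose baseline hazard has finitely many parameters, as a step towards the conjecture. Replica predictions for penalized Cox regression are given in \cite{sheikh,mc}.

Several devices are borrowed from the theory for separable losses. Limiting equations are studied through a convex program in a Hilbert space in \cite{mrsy,bk,kb}. Rotational invariance is used to obtain normal limits in \cite{elkaroui,zsc}, and our lower bound on the Hessian follows the union bound of \cite{scc}. Data-driven corrections of the kind in Corollary~\ref{C:obs} were developed in \cite{bellec} and proposed for the Cox model in \cite{mc}. Like the conjecture, our results concern Gaussian covariates. We do not treat other designs, penalties, or the boundary case $\kappa=\kappa^*$.

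\medskip
\textit{Organisation of the paper.} Section~\ref{S:prelim} describes the model and the comparison inequality. Section~\ref{S:pl} finds the limit of the partial likelihood. Section~\ref{S:cox} applies it to the estimator, and Section~\ref{S:inf} to testing. The proofs are collected in the Supplementary Material that follows the references.

\section{Preliminaries and setting}\label{S:prelim}

We write $|\cdot|$ for the Euclidean norm. For $y,y'\in\R^n$, put $\ip{y}{y'}_n=n^{-1}y^\top y'$ and $\|y\|_n=n^{-1/2}|y|$. The abbreviation w.h.p.\ means with probability tending to one.

\subsection{Partial likelihood under random censoring}

We observe i.i.d.\ copies $(x_i,Z_i,\delta_i)$, $i\le n$, of a covariate vector $x\in\R^p$, a follow-up time $Z$ and an event indicator $\delta$. Let $H(t)=\pr(Z\le t)$ and $H^1(t)=\pr(Z\le t,\delta=1)$, and let $\X$ be the matrix with rows $x_i^\top$.

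\begin{condition}\label{C1}
We have $p/n\to\kappa\in(0,\infty)$ and $x\sim N(0,\Sigma)$ with $\Sigma$ nonsingular. For a deterministic $\theta$ with $\theta^\top\Sigma\theta=1$, the pair $(Z,\delta)$ is conditionally independent of $x$ given $G=x^\top\theta$. The law of $(G,Z,\delta)$ does not depend on $n$.
\end{condition}

\begin{condition}\label{C2}
The function $H^1$ is continuous, and $\E[\delta\var(G\mid Z,\delta)]>0$.
\end{condition}

\emph{Both conditions are assumed throughout.} They hold in the Cox model with coefficient $\beta_0=\gamma\theta$, fixed $\gamma\ge0$ and any continuous cumulative baseline hazard $\Lambda_0$. The censoring time may be any variable that is conditionally independent of the lifetime, depends on $x$ at most through $G$, and leaves $\pr(\delta=1)>0$. Indeed, on $\{\delta=1\}$ the pair $(G,Z)$ then has a density with respect to $\mathrm{d}g\,\Lambda_0(\mathrm{d}z)$.

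Let $K_i=\#\{j:Z_j\ge Z_i\}$. For $y\in\R^n$ define
\begin{equation}\label{Ln}
s_{n,i}(y)=\frac1{K_i}\sum_{j:Z_j\ge Z_i}e^{y_j},\qquad
L_n(y)=\frac1n\sum_{i=1}^n\delta_i\{\log s_{n,i}(y)-y_i\}.
\end{equation}
The function $L_n$ is convex and $L_n(0)=0$. Its gradient $r_n(y)$ with respect to $\ip\cdot\cdot_n$ is given by
\[
r_n(y)_j=e^{y_j}\Lambda_{n,y}(Z_j)-\delta_j,\qquad
\Lambda_{n,y}(t)=\sum_{i:Z_i\le t}\frac{\delta_i}{K_i\,s_{n,i}(y)}.
\]
Up to a constant, $-nL_n(\X\beta)$ is the log partial likelihood. The Cox estimator $\hat\beta$ is its maximizer, and we set $\hat\beta=0$ if there is no unique maximizer. With $\hat\eta=\X\hat\beta$, the Breslow estimator is $\hat\Lambda=\Lambda_{n,\hat\eta}$, and $\hat r=r_n(\hat\eta)$ is minus the vector of martingale residuals.

As in \cite{br}, we standardize time by means of $H$. Replace $Z$ by $H(Z-)+U\{H(Z)-H(Z-)\}$, where $U$ is an independent uniform variable. Since $H^1$ is continuous, this almost surely leaves the risk sets of all events unchanged, and it preserves both conditions. \emph{From now on $Z$ is uniform on $(0,1)$}, so that $H^1(\mathrm{d}t)\le\mathrm{d}t$. Cumulative hazards on the original scale are recovered by composition with the original $H$.

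\subsection{Gaussian comparison}

We use the convex Gaussian min-max theorem; see \cite{gordon} and \cite[Theorem VI.1]{tah}.

\begin{theorem}[Gordon; Thrampoulidis et al.]\label{T:cgmt}
Let $A\in\R^{N\times d}$, $g\in\R^N$ and $h\in\R^d$ have independent standard normal entries. Let $S\subset\R^d$ and $S'\subset\R^N$ be compact, let $F$ be continuous on $S\times S'$, and put
\[
\Phi=\min_{w\in S}\max_{u\in S'}\{u^\top Aw+F(w,u)\},\qquad
\Psi=\min_{w\in S}\max_{u\in S'}\{|w|g^\top u+|u|h^\top w+F(w,u)\}.
\]
Then $\pr(\Phi<c)\le2\pr(\Psi\le c)$ for all $c$. If $S,S'$ are convex and $F$ is convex-concave, then also $\pr(\Phi>c)\le2\pr(\Psi\ge c)$.
\end{theorem}

Only the following consequence is needed.

\begin{lemma}\label{L:gordon}
For compact $D\subset\R^N\times\R^d$, let
\[
\mathcal E=\{\exists(y,b)\in D:\ y=Ab\},\qquad
\mathcal E'=\{\exists(y,b)\in D:\ \big|y-|b|g\big|\le h^\top b\}.
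\]
Then $\pr(\mathcal E)\le2\pr(\mathcal E')$. If $D$ is convex, then also $1-\pr(\mathcal E)\le2\{1-\pr(\mathcal E')\}$.
\end{lemma}

\section{The limiting partial likelihood}\label{S:pl}

This section compares $L_n$ with a deterministic functional. Let $Q\sim N(0,1)$ be independent of $(G,Z,\delta)$, and put $\xi=(G,Z,\delta,Q)$. Let $\cH$ be the Hilbert space of square integrable functions of $\xi$, with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. We attach independent copies $Q_i$ to the data. Inside $L_n$, $r_n$ or $\ip\cdot\cdot_n$, an element $\phi\in\cH$ stands for the vector with entries $\phi_i=\phi(\xi_i)$. Thus $\ip\phi\psi_n\toP\ip\phi\psi$.

\begin{definition}
For $\phi\in\cH$ and $t\in[0,1)$, let $s_\phi(t)=\E[e^\phi\mid Z\ge t]$. The \emph{limiting partial likelihood} is
\[
L(\phi)=\int_0^1\log s_\phi\dd H^1-\E[\delta\phi]\ \in(-\infty,\infty].
\]
The associated cumulative hazard and residual are
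\[
\Lambda_\phi(t)=\int_0^t\frac{H^1(\mathrm{d}u)}{(1-u)s_\phi(u)},\qquad r_\phi=e^\phi\Lambda_\phi(Z)-\delta.
\]
\end{definition}

We begin with the truncated case.

\begin{theorem}[Key decomposition]\label{T:key}
If $\phi\in\cH$ is bounded, then
\[
L_n(\phi)=\frac1n\sum_{i=1}^n\delta_i\{\log s_\phi(Z_i)-\phi_i\}+O_P(n^{-1/2}),\qquad
\|r_n(\phi)-r_\phi\|_n\toP0.
\]
\end{theorem}

The fitted vector $\hat\eta$ is neither bounded nor i.i.d. Moreover, $L_n$ is not equicontinuous for $\|\cdot\|_n$, because one large coordinate can dominate every risk set. Convexity nevertheless gives a one-sided comparison valid for all vectors at once. Write $\phi^M=\max\{-M,\min(\phi,M)\}$.

\begin{theorem}[Removal of the truncation]\label{T:lift}\
\begin{enumerate}
\item[(i)] For every $\phi\in\cH$, $L(\phi^M)\to L(\phi)$ as $M\to\infty$.
\item[(ii)] Let $c\in\R$ and $r\in\cH$ satisfy $c+\ip r\phi\le L(\phi)$ for all $\phi\in\cH$. Then for all $R,\varepsilon>0$, w.h.p.,
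\[
L_n(y)\ge c+\ip ry_n-\varepsilon\quad\text{for all }y\in\R^n\text{ with }\|y\|_n\le R.
\]
\item[(iii)] If $c<L(\phi)$, there is $\rho>0$ such that w.h.p.\ $L_n(y)>c$ whenever $\|y-\phi\|_n\le\rho$.
\end{enumerate}
\end{theorem}

The two theorems amount to a stochastic form of Mosco convergence. In particular they give the limit of the Moreau envelope.

\begin{corollary}\label{C:moreau}
For all $\phi\in\cH$ and $\tau>0$,
\[
\min_{y\in\R^n}\Big\{L_n(y)+\frac{\|y-\phi\|_n^2}{2\tau}\Big\}\toP
\min_{\psi\in\cH}\Big\{L(\psi)+\frac{\|\psi-\phi\|^2}{2\tau}\Big\}.
\]
\end{corollary}

\section{Existence and limit of the Cox estimator}\label{S:cox}

This section contains the main results. Define the critical ratio
\begin{equation}\label{kstar}
\kappa^*=\inf_{\alpha,m}\ \E\Big[\delta\{\alpha G+Q-m(Z)\}^2+(1-\delta)\{\alpha G+Q-m(Z)\}_+^2\Big],
\end{equation}
where $\alpha\in\R$ and $m$ ranges over the bounded non-increasing functions on $(0,1)$.

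\begin{theorem}[Phase transition]\label{T:phase}
If $\kappa<\kappa^*$, then w.h.p.\ the partial likelihood has a unique maximizer. If $\kappa>\kappa^*$, then w.h.p.\ it has no maximizer.
\end{theorem}

\begin{remark}
The first term in \eqref{kstar} has expectation at least $\pr(\delta=1)$, and $(\alpha,m)=(0,0)$ is allowed. Hence
\[
\pr(\delta=1)\le\kappa^*\le\tfrac12\{1+\pr(\delta=1)\}.
\]
Without censoring $\kappa^*=1$, whatever the signal strength. With censoring, a limiting number of events per variable above one is enough for existence.
\end{remark}

Up to notation, the following system is the one predicted in \cite{coolen,mmc}.

\begin{definition}
Let $a\in\R$, $\sigma,\tau>0$, and let $\Lambda:[0,1)\to[0,\infty)$ be non-decreasing. Define random variables $\eta$ and $r$ by
\begin{equation}\label{prox}
\eta+\tau r=aG+\sigma Q,\qquad r=e^\eta\Lambda(Z)-\delta,
\end{equation}
which determines them uniquely. We say that $(a,\sigma,\tau,\Lambda)$ solves the \emph{replica equations} if
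\begin{equation}\label{RS}
\E[rG]=0,\qquad \tau\,\E[rQ]=\kappa\sigma,\qquad \tau^2\,\E[r^2]=\kappa\sigma^2,\qquad
\Lambda(t)=\int_0^t\frac{H^1(\mathrm{d}u)}{\E[e^\eta I(Z\ge u)]}.
\end{equation}
\end{definition}

These are the optimality conditions for minimizing $L$ over the closed convex cone
\[
\cC=\{(\phi,\alpha,\varsigma)\in\cH\times\R^2:\ \|\phi-\alpha G-\varsigma Q\|\le\varsigma\sqrt\kappa\}.
\]

\begin{theorem}\label{T:system}
If $\kappa<\kappa^*$, the replica equations have exactly one solution, and $(\eta,a,\sigma)$ is the unique minimizer of $L(\phi)$ over $\cC$. If $\kappa>\kappa^*$, they have no solution.
\end{theorem}

For $\kappa<\kappa^*$, the symbols $a,\sigma,\tau,\Lambda,\eta,r$ refer from now on to this solution.

\begin{theorem}[The replica prediction]\label{T:limit}
Let $\kappa<\kappa^*$. Then:
\begin{enumerate}
\item[(i)] $\hat\beta^\top\Sigma\theta\toP a$, $\ \hat\beta^\top\Sigma\hat\beta\toP a^2+\sigma^2$ and $L_n(\hat\eta)\toP L(\eta)$;
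\item[(ii)] $\sup_{u\le t}|\hat\Lambda(u)-\Lambda(u)|\toP0$ for every $t<1$;
\item[(iii)] the empirical law of $(G_i,Z_i,\delta_i,\hat\eta_i,\hat r_i)_{i\le n}$ converges in probability to the law of $(G,Z,\delta,\eta,r)$ in the quadratic Wasserstein distance.
\end{enumerate}
\end{theorem}

In the Cox model with $\gamma>0$, part (i) says that $\hat\beta$ is asymptotically $(a/\gamma)\beta_0$ plus an orthogonal error of $\Sigma$-norm $\sigma$. Since $\sigma>0$, the estimator is inconsistent for every $\kappa\in(0,\kappa^*)$.

\section{Corrected inference}\label{S:inf}

Throughout this section $\kappa<\kappa^*$. We first consider contrasts, such as single coefficients.

\begin{corollary}\label{C:normal}
Let $v=v_n$ be deterministic, with $v^\top\Sigma^{-1}v=1$ and $v^\top\theta=O(p^{-1/2})$. Then
\[
\sqrt p\,(v^\top\hat\beta-a\,v^\top\theta)\tod N(0,\sigma^2).
\]
\end{corollary}

The constants depend on the unknown law of $(G,Z,\delta)$, but they can be read off the fit. Put $\hat\mu_i=\hat r_i+\delta_i$, and define $\tilde\tau$ and $\tilde\sigma$ by
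\begin{equation}\label{obs}
\sum_{i=1}^n\frac{\tilde\tau\hat\mu_i}{1+\tilde\tau\hat\mu_i}=p,\qquad
\tilde\sigma^2=\frac{\tilde\tau^2}{p}\sum_{i=1}^n\hat r_i^2.
\end{equation}

\begin{corollary}\label{C:obs}
The first equation in \eqref{obs} has a unique positive root w.h.p., and
\[
\tilde\tau\toP\tau,\qquad\tilde\sigma\toP\sigma,\qquad\|\hat\eta\|_n^2-(1-p/n)\tilde\sigma^2\toP a^2.
\]
For deterministic $v\ne0$ with $v^\top\theta=0$,
\[
\frac{v^\top\hat\beta}{\tilde\sigma\{(n/p-1)\,v^\top(\X^\top\X)^{-1}v\}^{1/2}}\tod N(0,1).
\]
\end{corollary}

The last result replaces Wilks' theorem. It is the Cox analogue of the results of \cite{scc,sc} for logistic regression.

\begin{theorem}\label{T:lrt}
Let $V\subset\R^p$ be a deterministic subspace of fixed codimension $q\ge1$ that contains $\theta$, and let
\[
\mathrm{LR}_n=2n\Big\{\inf_{\beta\in V}L_n(\X\beta)-\inf_{\beta\in\R^p}L_n(\X\beta)\Big\}.
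\]
Then $\mathrm{LR}_n\tod(\sigma^2/\tau)\chi^2_q$. Consequently $(\tilde\tau/\tilde\sigma^2)\,\mathrm{LR}_n\tod\chi^2_q$.
\end{theorem}

The corrected tests require no knowledge of $\Sigma$, the signal strength, the baseline hazard or the censoring law.

\newpage
\appendix
\begin{center}\large SUPPLEMENTARY MATERIAL\end{center}

\section{Proofs of Sections~\ref{S:prelim} and \ref{S:pl}}

\begin{proof}[Proof of Lemma~\ref{L:gordon}]
We may assume $D\ne\emptyset$. Append $N$ independent Gaussian columns to $A$, and apply Theorem~\ref{T:cgmt} with $S=\{(b,\varepsilon y):(y,b)\in D\}$, with $S'$ the unit ball, and with $F=-u^\top y$. As $\varepsilon\to0$, the two values converge almost surely to
\[
\Phi_0=\min_D|Ab-y|,\qquad\Psi_0=\min_D\Big(\big||b|g-y\big|+h^\top b\Big)_+ .
\]
Both inequalities of Theorem~\ref{T:cgmt} pass to the limit by the portmanteau theorem. Let $c\downarrow0$ and replace $h$ by $-h$.
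\end{proof}

By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{lower}
\log s_\phi(t)\ge-\|\phi\|(1-t)^{-1/2},\qquad\log s_{n,i}(y)\ge-\|y\|_n(n/K_i)^{1/2}.
\end{equation}
In particular $L$ is well defined, $L(\phi)\ge-3\|\phi\|$ and $L_n(y)\ge-3\|y\|_n$.

\begin{lemma}\label{L:calc}
The functional $L$ is convex, weakly lower semicontinuous and unbounded below. If $L(\phi)<\infty$, then $r_\phi$ is integrable and the following hold.
\begin{enumerate}
\item[(a)] If $|\psi|\le1$ and $u\in\R$, then $0\le L(\phi+u\psi)-L(\phi)-u\E[r_\phi\psi]\le u^2/2$.
\item[(b)] If $r_\phi\in\cH$, then $L(\phi+\psi)\ge L(\phi)+\ip{r_\phi}\psi$ for all $\psi\in\cH$. Equality implies that $\psi$ is a.s.\ constant on $\{Z\ge t\}$ for some $t<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity follows from H\"older's inequality. Suppose that $\phi_k\to\phi$ in $\cH$ and almost surely. Fatou's lemma gives $\liminf s_{\phi_k}\ge s_\phi$, and then, thanks to \eqref{lower}, $\liminf L(\phi_k)\ge L(\phi)$. So $L$ is lower semicontinuous, and weakly so by convexity. As $u\to\infty$,
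\[
L(-uZ)=\int\log\frac{1-e^{-u(1-t)}}{u(1-t)}\,H^1(\mathrm{d}t)\to-\infty.
\]

Let $L(\phi)<\infty$. Then $s_\phi(t)<\infty$ for $H^1$-almost all $t$. For such $t$, let $\E^t$ denote expectation under the law with density proportional to $e^\phi I(Z\ge t)$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int\E^t[\psi]\,H^1(\mathrm{d}t)=\E[\psi e^\phi\Lambda_\phi(Z)]
\end{equation}
if $\psi\ge0$ or if the right side converges absolutely. Taking $\psi=1$ shows that $r_\phi$ is integrable. In the situations of (a) and (b), we obtain
\[
L(\phi+\psi)-L(\phi)-\E[r_\phi\psi]=\int\log\E^t\big[e^{\psi-\E^t\psi}\big]\,H^1(\mathrm{d}t).
\]
Now use Hoeffding's lemma, and Jensen's inequality with its equality case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:key}]
Let $|\phi|\le M$, and let $Z_{1,n}<\dots<Z_{n,n}$ be the order statistics. Given $Z_{n-k,n}=t$, the $k$ vectors $\xi_j$ with $Z_j>t$, listed by index, are i.i.d.\ with the law of $\xi$ given $Z>t$. This is the conditioning lemma of \cite{br}, with the mark $(G,\delta,Q)$ in place of $\delta$. It holds because, once we also fix which observation equals $t$ and which ones exceed it, the latter are constrained only by the separate events $\{Z_j>t\}$.

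Let $i$ be the index with $K_i=k+1$. Then $(k+1)\{s_{n,i}(\phi)-s_\phi(t)\}$ consists of one term bounded by $e^M$ and $k$ conditionally i.i.d.\ centered terms bounded by $e^M$. Uniformly in $t$, therefore,
\[
\E\big[\,|s_{n,i}(\phi)-s_\phi(t)|\ \big|\ Z_{n-k,n}=t\big]\le\frac{e^M(1+\sqrt k)}{k+1}\le\frac{2e^M}{\sqrt{k+1}}.
\]
Summing over $k=0,\dots,n-1$ gives
\begin{equation}\label{risk}
\E\Big[\frac1n\sum_{i=1}^n|s_{n,i}(\phi)-s_\phi(Z_i)|\Big]\le4e^Mn^{-1/2}.
\end{equation}
Both $s_{n,i}(\phi)$ and $s_\phi$ lie in $[e^{-M},e^M]$, so the first assertion follows.

By the Glivenko--Cantelli theorem,
\begin{equation}\label{GC}
\max_i|K_i/n-(1-Z_i)|\toP0.
\end{equation}
For fixed $t<1$, \eqref{risk} and \eqref{GC} give
\[
\Lambda_{n,\phi}(t)=\frac1n\sum_{i=1}^n\frac{\delta_iI(Z_i\le t)}{(1-Z_i)s_\phi(Z_i)}+o_P(1)\toP\Lambda_\phi(t).
\]
The convergence is uniform on $[0,t]$, by monotonicity and continuity. So the indices with $Z_j\le t$ contribute $o_P(1)$ to $\|r_n(\phi)-r_\phi\|_n^2$. For the others we use
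\begin{equation}\label{logbound}
\Lambda_{n,\phi}(Z_j)\le e^M\{1+\log(n/K_j)\},\qquad\Lambda_\phi(Z_j)\le-e^M\log(1-Z_j).
\end{equation}
The empirical fourth moments of both bounds have finite limits. By the Cauchy--Schwarz inequality, the indices with $Z_j>t$ contribute at most $C(1-t)^{1/2}+o_P(1)$, where $C$ depends only on $M$. Let $t\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
(i) By \eqref{logbound}, $r_{\phi^M}\in\cH$. On $\{\phi>M\}$ we have $r_{\phi^M}\ge-1$. On $\{\phi<-M\}$ we have $r_{\phi^M}\le-\log(1-Z)$, again by \eqref{logbound}. Hence
\[
\ip{r_{\phi^M}}{\phi-\phi^M}\ge-\|1-\log(1-Z)\|\,\|\phi-\phi^M\|\to0.
\]
With Lemma~\ref{L:calc}(b), this gives
\begin{equation}\label{tangent}
L(\phi)\ge L(\phi^M)+\ip{r_{\phi^M}}{\phi-\phi^M}\ge L(\phi^M)-o(1).
\end{equation}
Also $\liminf L(\phi^M)\ge L(\phi)$ by lower semicontinuity. So $L(\phi^M)$ and the middle term of \eqref{tangent} both tend to $L(\phi)$, whether or not it is finite.

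(ii) Let $\mathcal M\subset\R\times\cH$ be the set of pairs $(c,r)$ for which the conclusion holds for all $R$ and $\varepsilon$. It is convex and stable under decreasing $c$. It is closed because $\|r-r'\|_n\toP\|r-r'\|$. Taking $y=0$ shows that $c\le0$ on $\mathcal M$. For bounded $\psi$, convexity gives $L_n(y)\ge L_n(\psi)+\ip{r_n(\psi)}{y-\psi}_n$. By Theorem~\ref{T:key}, $\mathcal M$ therefore contains $(L(\psi)-\ip{r_\psi}\psi,r_\psi)$. Taking $\psi=\phi^M$ and using (i),
\begin{equation}\label{sup}
\sup_{(c,r)\in\mathcal M}\{c+\ip r\phi\}\ge L(\phi),\qquad\phi\in\cH.
\end{equation}

Let $(c_0,r_0)\notin\mathcal M$. By the separation theorem there is $(u,\phi)\in\R\times\cH$ with
\[
uc_0+\ip{r_0}\phi>\sup_{\mathcal M}\{uc+\ip r\phi\}.
\]
Necessarily $u\ge0$. Since $c\le0$ on $\mathcal M$, a small increase of $u$ preserves the inequality, so after rescaling $u=1$. Then $c_0+\ip{r_0}\phi>L(\phi)$ by \eqref{sup}, and $(c_0,r_0)$ violates the hypothesis of (ii).

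(iii) By \eqref{sup}, choose $(c',r)\in\mathcal M$ with $c'+\ip r\phi>c$. Any $\rho>0$ with $\rho\|r\|<c'+\ip r\phi-c$ will do.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:moreau}]
The minimum on the right is attained at some $\psi$, and $r=(\phi-\psi)/\tau$ is a subgradient of $L$ at $\psi$. The upper bound follows by taking $y=\psi^M$ and using Theorems~\ref{T:key} and \ref{T:lift}(i). Since $L_n(y)\ge-3\|y\|_n$ and $L_n(0)=0$, the minimizer on the left lies w.h.p.\ in a fixed ball. By Theorem~\ref{T:lift}(ii), the left side is at least
\[
L(\psi)-\ip r\psi+\min_y\Big\{\ip ry_n+\frac{\|y-\phi\|_n^2}{2\tau}\Big\}-o_P(1)=L(\psi)+\frac\tau2\|r\|^2-o_P(1).\qedhere
\]
\end{proof}

\section{Proofs of Section~\ref{S:cox}}

Fix $M_0$ with $\|Q-Q^{M_0}\|<\sqrt\kappa/2$, and write $\bar Q=Q^{M_0}$. The point $(\bar Q,0,1)$ satisfies the constraint of $\cC$ strictly, and $L(\bar Q)<\infty$. For $(\alpha,m)$ as in \eqref{kstar}, put
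\begin{equation}\label{phim}
\phi_{\alpha,m}=\delta\,m(Z)+(1-\delta)\min\{\alpha G+Q,m(Z)\}.
\end{equation}
The expectation in \eqref{kstar} equals $\|\alpha G+Q-\phi_{\alpha,m}\|^2$.

\begin{proof}[Proof of Theorem~\ref{T:system}]
In Steps 1--3, let $\kappa<\kappa^*$.

\emph{Step 1: a minimizer exists.} The set of points of $\cC$ with $L(\phi)\le0$ contains the origin and is weakly closed. It suffices to show that it is bounded. If it is not, it contains points $(\phi_k,\alpha_k,\varsigma_k)$ with $\rho_k=|\alpha_k|+\varsigma_k\to\infty$, because $\|\phi_k\|\le(1+\sqrt\kappa)\rho_k$. After division by $\rho_k$, a subsequence converges weakly to some $(\phi,\alpha,\varsigma)\in\cC$ with $|\alpha|+\varsigma=1$. Convexity and $L(0)=0$ give $L(u\phi_k/\rho_k)\le0$ for $0<u\le\rho_k$. Hence $L(u\phi)\le0$ for all $u>0$.

As $u\uparrow\infty$, $u^{-1}\log s_{u\phi}(t)$ increases to the essential supremum $m(t)\in(-\infty,\infty]$ of $\phi$ on $\{Z\ge t\}$. By \eqref{lower} and monotone convergence, $\E[\delta\{m(Z)-\phi\}]\le0$. The function $m$ is non-increasing, and a.s.\ $\phi\le m(t)$ for all rational $t\le Z$. Since $m$ has countably many jumps, $\phi\le m(Z)$ a.s. It follows that $\phi=m(Z)$ a.s.\ on $\{\delta=1\}$.

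If $\varsigma=0$, then $\phi=\pm G$, which contradicts Condition~\ref{C2}. If $\varsigma>0$, use $(\alpha/\varsigma,m^M/\varsigma)$ in \eqref{kstar}. Since $\phi^M\le m^M(Z)$ with equality on $\{\delta=1\}$, we get $\varsigma^2\kappa^*\le\|\alpha G+\varsigma Q-\phi^M\|^2$. Letting $M\to\infty$ gives $\kappa^*\le\kappa$, again a contradiction.

\emph{Step 2: every minimizer $(\eta,a,\sigma)$ yields a solution.} We have $r_\eta\neq0$. Otherwise $\eta$ would minimize $L$ over $\cH$ by Lemma~\ref{L:calc}(b), whereas $L$ is unbounded below.

Suppose that $\sigma=0$. Then $\eta=aG$, and $r_\eta$ is independent of $Q$. The bounded variable $\psi=\bar Q-\frac12\sqrt\kappa\sign(r_\eta)$ satisfies $\E[r_\eta\psi]<0$, and $(\eta+u\psi,a,u)\in\cC$ for $u>0$. By Lemma~\ref{L:calc}(a) this contradicts minimality. So $\sigma>0$.

A strictly feasible point exists, so the Lagrange multiplier theorem for convex programs \cite[Section 8.3]{luen} applies. It gives $\lambda\ge0$ such that $(\eta,a,\sigma)$ minimizes
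\[
L(\phi)+\lambda\{\|\phi-\alpha G-\varsigma Q\|-\varsigma\sqrt\kappa\}
\]
over $\cH\times\R^2$, with the constraint active if $\lambda>0$. As $L$ is unbounded below, $\lambda>0$. Thus $w=\eta-aG-\sigma Q$ has norm $\sigma\sqrt\kappa>0$. Differentiating along bounded directions in $\phi$ gives $w=-\tau r_\eta$, where $\tau=\|w\|/\lambda$. Differentiating in $\alpha$ and $\varsigma$ gives $\ip wG=0$ and $-\ip wQ=\sqrt\kappa\|w\|$. These relations are \eqref{prox} and \eqref{RS} with $\Lambda=\Lambda_\eta$.

\emph{Step 3: uniqueness.} Consider any solution of the replica equations. Then $r,\eta\in\cH$ and $r=r_\eta$. Since $r\ge-1$, we have $\eta\le aG+\sigma Q+\tau$. So $\E e^\eta<\infty$ and $L(\eta)<\infty$. From \eqref{prox} and \eqref{RS},
\begin{equation}\label{ident}
\ip rG=0,\qquad\ip rQ=\sqrt\kappa\|r\|,\qquad\tau\|r\|=\sigma\sqrt\kappa,\qquad\ip r\eta=0.
\end{equation}
Lemma~\ref{L:calc}(b) now gives
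\begin{equation}\label{minorant}
L(\phi)\ge L(\eta)+\ip r\phi,\qquad\phi\in\cH.
\end{equation}
On $\cC$ we have $\ip r\phi\ge\varsigma\ip rQ-\varsigma\sqrt\kappa\|r\|=0$. So $(\eta,a,\sigma)$, which lies in $\cC$, is a minimizer.

Let primes denote a second solution. Equality holds in \eqref{minorant} at $\phi=\eta'$, so $\eta'$ minimizes $L-\ip r\cdot$. By Lemma~\ref{L:calc}(a), $r'=r$. By Lemma~\ref{L:calc}(b), $\eta'-\eta$ is constant on some set $\{Z\ge t\}$ with $t<1$. By \eqref{ident}, $\sigma'/\tau'=\sigma/\tau$, and hence
\[
\eta'-\eta=(a'-a)G+(\tau'-\tau)(\sigma Q/\tau-r).
\]
If $\tau'\ne\tau$, then on $\{Z\ge t\}$ the variable $r$ equals $\sigma Q/\tau$ plus a function of $G$. This contradicts $r\ge-1$. So $\tau'=\tau$ and $\sigma'=\sigma$. As $G$ has no atoms, $a'=a$. Then $\eta'=\eta$ and $\Lambda'=\Lambda$. By Step 2 the minimizer is unique as well.

\emph{Step 4: a solution forces $\kappa\le\kappa^*$.} The derivation of \eqref{ident} did not use $\kappa<\kappa^*$. For $\psi=\phi_{\alpha,m}$ we have $\psi\le m(t)$ on $\{Z\ge t\}$. So \eqref{fubini}, with $\phi=\eta$, gives $\ip r\psi\le\int m\dd H^1-\E[\delta\psi]=0$. Therefore
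\[
\sqrt\kappa\|r\|\le\ip r{\alpha G+Q-\psi}\le\|r\|\,\|\alpha G+Q-\psi\|.
\]
Divide by $\|r\|>0$ and take the infimum over $(\alpha,m)$.
\end{proof}

For the remaining proofs we make a linear change of coordinates so that $\Sigma=I$ and $\theta$ is the first unit vector. Then $\X=[G,A]$, where $A$ is an $n\times(p-1)$ standard Gaussian matrix independent of $(G_i,Z_i,\delta_i)_{i\le n}$. We write $\beta=(\alpha,b)$. Lemma~\ref{L:gordon} is always applied conditionally on $(G_i,Z_i,\delta_i)_{i\le n}$, with the Gaussian vectors $Q\in\R^n$ and $h\in\R^{p-1}$. Put $\kappa_n=|h|^2/n$, so that $\kappa_n\toP\kappa$.

We also use the following bound \cite[Theorem II.13]{ds}. For an $N\times d$ standard Gaussian matrix with $N\ge d$, and $u>0$, each of the events
\begin{equation}\label{DS}
s_{\min}\le\sqrt N-\sqrt d-u,\qquad s_{\max}\ge\sqrt N+\sqrt d+u
\end{equation}
for the extreme singular values has probability at most $e^{-u^2/2}$.

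Finally, let $t_0=\sup\{t:H^1(t)=0\}$. Taking $\alpha=0$ and $m=M\,I(\cdot\le t_0)$ in \eqref{kstar}, and letting $M\to\infty$, shows that
\begin{equation}\label{t0}
\kappa^*\le1-t_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:phase} for $\kappa>\kappa^*$]
Choose $(\alpha,m)$ such that $\phi=\phi_{\alpha,m}$ satisfies $\|\phi-\alpha G-Q\|^2<\kappa$. After a small perturbation, $m$ is strictly decreasing. Let $D$ be the compact convex set of pairs $(y-\alpha G,b)$ with
\[
|b|\le1,\qquad\|y\|_n\le\|\phi\|+1,\qquad y_i\le m(Z_i)\ \text{for all $i$, with equality if }\delta_i=1.
\]
The choice $y=\phi$, $b=h/|h|$ shows that $\mathcal E'$ occurs w.h.p. By Lemma~\ref{L:gordon}, w.h.p.\ some $y=\X\beta$ satisfies these constraints. Then $y_j<y_i$ whenever $\delta_i=1$ and $Z_j>Z_i$, and w.h.p.\ such a pair $(i,j)$ exists. By \eqref{Ln}, the map $u\mapsto L_n(\X\beta'+uy)$ is strictly decreasing for every $\beta'$. So there is no minimizer.
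\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limit}, and of Theorem~\ref{T:phase} for $\kappa<\kappa^*$]
Put $L_*=L(\eta)$ and $R=|a|+\sigma+2$. For $\varepsilon\in(0,1)$, define the compact convex set
\[
D_\varepsilon=\{(y,\alpha,b):\ |\alpha|\le R,\ |b|\le R,\ \|y\|_n\le4R,\ L_n(y)\le L_*+\varepsilon\}.
\]
We apply Lemma~\ref{L:gordon} to images of its subsets under $(y,\alpha,b)\mapsto(y-\alpha G,b)$. Constants $C$ do not depend on $\varepsilon$.

\emph{Step 1: the value $L_*$ is nearly achieved.} Take a convex combination of $(\eta,a,\sigma)$ and $(\bar Q,0,1)$ with a small weight on the latter, and truncate its first component. By Theorem~\ref{T:lift}(i), this produces a bounded $\phi$ and numbers $|\alpha|,\varsigma\le R$ with
\[
\|\phi-\alpha G-\varsigma Q\|<\varsigma\sqrt\kappa,\qquad L(\phi)<L_*+\varepsilon.
\]
Here $\|\phi\|\le3R$, since $\kappa<1$. By Theorem~\ref{T:key}, w.h.p.\ the point $(\phi,\alpha,\varsigma h/|h|)$ lies in $D_\varepsilon$ and realizes $\mathcal E'$. Hence w.h.p.\ $D_\varepsilon$ contains a point with $y=\X\beta$.

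\emph{Step 2: localization in the comparison problem.} Call $(y,\alpha,b)$ \emph{admissible} if, with $\varsigma=|b|$ and $w=y-\alpha G-\varsigma Q$, we have $\|w\|_n\le\varsigma\sqrt{\kappa_n}$. Every point realizing $\mathcal E'$ is admissible. We claim that for each $\rho>0$ and all small $\varepsilon$, w.h.p.\ every admissible point of $D_\varepsilon$ satisfies
\begin{equation}\label{local}
|\alpha-a|+|\varsigma-\sigma|+|L_n(y)-L_*|+\|y-\eta\|_n\le\rho.
\end{equation}
The $o_P(1)$ terms below are uniform over these points. By \eqref{minorant}, Theorem~\ref{T:lift}(ii) and \eqref{ident},
\begin{equation}\label{squeeze}
\varepsilon\ge L_n(y)-L_*\ge\ip ry_n-o_P(1),\qquad
\ip ry_n=\ip rw_n+\varsigma\sqrt\kappa\|r\|+o_P(1)\ge-o_P(1).
\end{equation}
Put $\bar r=\tau r/\sigma$, which has norm $\sqrt\kappa$, and $\eta_{\alpha,\varsigma}=\alpha G+\varsigma(Q-\bar r)$. Then
\begin{equation}\label{close}
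\begin{split}
\|y-\eta_{\alpha,\varsigma}\|_n^2=\|w+\varsigma\bar r\|_n^2
&\le2\varsigma^2\kappa+2\varsigma\ip{\bar r}w_n+o_P(1)\\
&=\frac{2\varsigma\tau}\sigma\ip ry_n+o_P(1)\le C\varepsilon+o_P(1).
\end{split}
\end{equation}

Fix $(\alpha_0,\varsigma_0)\ne(a,\sigma)$ in $[-R,R]\times[0,R]$. The point $(\eta_{\alpha_0,\varsigma_0},\alpha_0,\varsigma_0)$ lies in $\cC$, so $L(\eta_{\alpha_0,\varsigma_0})>L_*$ by Theorem~\ref{T:system}. By Theorem~\ref{T:lift}(iii), there is $\rho_0>0$ such that w.h.p.\ $L_n>L_*+\rho_0$ on the $\|\cdot\|_n$-ball of radius $\rho_0$ around $\eta_{\alpha_0,\varsigma_0}$. Now use \eqref{close} and the linearity of $\eta_{\alpha,\varsigma}$ in $(\alpha,\varsigma)$. They yield a neighborhood of $(\alpha_0,\varsigma_0)$ such that, for all small $\varepsilon$, w.h.p.\ no admissible point of $D_\varepsilon$ has $(\alpha,\varsigma)$ in it.

Finitely many such neighborhoods cover the rectangle outside any given open neighborhood of $(a,\sigma)$. Since $\eta_{a,\sigma}=\eta$, the claim follows from \eqref{squeeze} and \eqref{close}.

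\emph{Step 3: existence and part (i).} Let $\mathcal W_n(y)$ be the quadratic Wasserstein distance between the empirical law of $(G_i,Z_i,\delta_i,y_i)$ and the law of $(G,Z,\delta,\eta)$. Then $\mathcal W_n(y)\le\|y-\eta\|_n+o_P(1)$, uniformly in $y$. Let $\rho<1/2$, and consider the compact subset of $D_\varepsilon$ on which
\[
|\alpha-a|+\big||b|-\sigma\big|+|L_n(y)-L_*|+\mathcal W_n(y)\ge2\rho.
\]
It does not depend on $(Q,h)$, and by Step 2 it contains no admissible point w.h.p. By Lemma~\ref{L:gordon}, w.h.p.\ it contains no point with $y=\X\beta$.

By \eqref{DS}, w.h.p.\ $\|\X\beta\|_n\le4R$ on the set $\{|\alpha|\le R,|b|\le R\}$. Thus the closed convex set $\{\beta:L_n(\X\beta)\le L_*+\varepsilon\}$ meets this set, by Step 1, but not its boundary. It is therefore contained in it, and a minimizer exists.

The risk set of the first event has $(1-t_0+o_P(1))n$ members, which is more than $p$ w.h.p.\ by \eqref{t0}. Any $p+1$ of the $x_i$ are a.s.\ affinely independent. So the corresponding term of \eqref{Ln} is strictly convex in $\beta$, and the minimizer is unique. Since $\rho$ is arbitrary, we obtain (i) and
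\begin{equation}\label{W2}
\mathcal W_n(\hat\eta)\toP0.
\end{equation}

\emph{Step 4: part (ii).} The function $S(t)=\E[e^\eta I(Z\ge t)]$ is continuous on $[0,1]$ and positive on $[0,1)$. Apply \eqref{W2} to $\min(e^y,M)I(Z\ge t)$ and let $M\to\infty$. This gives
\[
\frac1n\sum_je^{\hat\eta_j}I(Z_j\ge t)\ge S(t)-o_P(1),
\]
and the bound is uniform in $t$ by monotonicity. Put $d_i=\log s_{n,i}(\hat\eta)-\log s_\eta(Z_i)$. By \eqref{GC},
\begin{equation}\label{dlow}
\min_{i:Z_i\le t}d_i\ge-o_P(1)\quad\text{for each }t<1.
\end{equation}
By \eqref{lower}, the negative parts of the remaining $d_i$ satisfy
\[
\frac1n\sum_{i:Z_i>t}d_i^-\le2\|\eta\|\sqrt{1-t}+\int_t^1|\log s_\eta(u)|\dd u+o_P(1).
\]
The function $\log s_\eta$ is integrable, by \eqref{lower} and $\E e^\eta<\infty$. Hence $n^{-1}\sum\delta_id_i^-\toP0$. On the other hand, by (i) and \eqref{W2},
\[
\frac1n\sum_i\delta_id_i=L_n(\hat\eta)+\ip\delta{\hat\eta}_n-\frac1n\sum_i\delta_i\log s_\eta(Z_i)\toP0.
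\]
Therefore
\begin{equation}\label{dabs}
\frac1n\sum_i\delta_i|d_i|\toP0.
\end{equation}
Now $\hat\Lambda(t)=\sum_{Z_i\le t}\delta_ie^{-d_i}/\{K_is_\eta(Z_i)\}$, and $|e^{-d}-1|\le e|d|$ for $d\ge-1$. So \eqref{GC}, \eqref{dlow} and \eqref{dabs} give $\hat\Lambda(t)\toP\Lambda(t)$. Monotonicity and continuity of $\Lambda$ give (ii).

\emph{Step 5: part (iii).} By \eqref{W2} and (ii), the empirical law in (iii) converges weakly in probability. It remains to prove that $\|\hat r\|_n\toP\|r\|$.

The score equations read $G^\top\hat r=0$ and $A^\top\hat r=0$. By convexity, $L_n(y)\ge L_n(\hat\eta)+\ip{\hat r}y_n$ for all $y$. So w.h.p.\ $\hat r$ belongs to the compact set
\[
D^\circ_\varepsilon=\{v\in\R^n:\ G^\top v=0,\ \ip vy_n\le L_n(y)-L_*+\varepsilon\text{ for all }y\in\R^n\}.
\]
Apply Lemma~\ref{L:gordon} to $A^\top$ and to the pairs $(0,v)$ with $v\in D_\varepsilon^\circ$ and $|\|v\|_n-\|r\||\ge\rho$. It then suffices to show that $|\|v\|_n-\|r\||\le C\sqrt\varepsilon+o_P(1)$, uniformly over $v\in D^\circ_\varepsilon$ satisfying
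\begin{equation}\label{dualadm}
\sqrt{\kappa_n}\|v\|_n\le\ip vQ_n.
\end{equation}

For such $v$, w.h.p.\ $\ip v{\bar Q}_n\ge\frac12\sqrt\kappa\|v\|_n$. Taking $y=\bar Q$ therefore shows that $\|v\|_n\le C$ w.h.p. Next take $y=\phi^M$ and let $M\to\infty$. By Theorems~\ref{T:key} and \ref{T:lift}(i), for each fixed $\phi$ with $L(\phi)<\infty$,
\begin{equation}\label{test}
\ip v\phi_n\le L(\phi)-L_*+\varepsilon+o_P(1).
\end{equation}
Put $\Gamma=\|v\|_n\|r\|_n-\ip vr_n\ge0$. By \eqref{prox}, \eqref{ident} and \eqref{dualadm}, $\ip v\eta_n\ge\tau\Gamma-o_P(1)$. Use \eqref{test} with $\phi=\eta+u\psi$, where $\psi=\sign(r)$ and $u\in\{0,\pm\sqrt\varepsilon\}$. Lemma~\ref{L:calc}(a) gives
\[
\tau\Gamma+u\{\ip v\psi_n-\E|r|\}\le\tfrac32\varepsilon+o_P(1).
\]
So $\Gamma\le C\varepsilon+o_P(1)$ and $|\ip v\psi_n-\E|r||\le\frac32\sqrt\varepsilon+o_P(1)$. With $\lambda=\|v\|_n/\|r\|_n$ we have $\|v-\lambda r\|_n^2=2\lambda\Gamma$, and hence $|\ip v\psi_n-\lambda\E|r||\le C\sqrt\varepsilon+o_P(1)$. Since $\E|r|>0$, it follows that $|\lambda-1|\le C\sqrt\varepsilon+o_P(1)$, as required.
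\end{proof}

\section{Proofs of Section~\ref{S:inf}}

We keep the coordinates of the previous section.

\begin{proof}[Proof of Corollary~\ref{C:normal}]
Here $v=(v_1,v_\perp)$ is a unit vector with $v_1=O(p^{-1/2})$. Write $\hat\beta=(\hat\alpha,\hat b)$. Replacing $A$ by $AO$, with $O$ orthogonal, preserves the law of the data and replaces $\hat b$ by $O^\top\hat b$. So $\hat b$ is spherically symmetric. Since $|\hat b|\toP\sigma$, we get $\sqrt p\,v_\perp^\top\hat b\tod N(0,\sigma^2)$. The remaining term $\sqrt p\,v_1(\hat\alpha-a)$ is $o_P(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:obs}]
Put $\mu=r+\delta\ge0$, which has mean $\pr(\delta=1)>0$ by \eqref{fubini}. Differentiating \eqref{prox} gives $\partial r/\partial Q=\sigma\mu/(1+\tau\mu)$, which is bounded. By Gaussian integration by parts, the second equation in \eqref{RS} becomes
\[
\E\Big[\frac{\tau\mu}{1+\tau\mu}\Big]=\kappa.
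\]
The map $u\mapsto\E[u\mu/(1+u\mu)]$ is continuous and strictly increasing. The same holds w.h.p.\ for its empirical version, which converges pointwise by Theorem~\ref{T:limit}(iii). This proves the assertions on $\tilde\tau$. The other two limits follow from Theorem~\ref{T:limit}(iii), because \eqref{prox} and \eqref{ident} give $\tau^2\|r\|^2=\kappa\sigma^2$ and $\|\eta\|^2+\kappa\sigma^2=a^2+\sigma^2$. The last assertion follows from Corollary~\ref{C:normal} and the Wishart identity $v^\top\Sigma^{-1}v/v^\top(\X^\top\X)^{-1}v\sim\chi^2_{n-p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lrt}]
After a rotation fixing $\theta$, the subspace $V$ is spanned by the first $p-q$ unit vectors. Write $\X=[\X_0,\X_1]$ accordingly. The $n\times q$ standard Gaussian matrix $\X_1$ is independent of the reduced data $(\X_0,Z,\delta)$.

In this proof $\hat\eta,\hat r,\hat\mu$ and $d_i$ refer to the fit based on $\X_0$. Theorem~\ref{T:limit} and \eqref{dabs} apply to that fit with the same limits. Let $\pi_i$ be the probability vector proportional to $(e^{\hat\eta_j}I(Z_j\ge Z_i))_{j\le n}$. For $y\in\R^n$,
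\begin{equation}\label{breg}
n\{L_n(\hat\eta+y)-L_n(\hat\eta)\}=\hat r^\top y+\sum_i\delta_i\log\E_{\pi_i}e^{y-\E_{\pi_i}y}.
\end{equation}
Define the symmetric matrix $W$ by $y^\top Wy=\sum_i\delta_i\var_{\pi_i}(y)$. Since $\sum_i\delta_i\pi_{ij}=\hat\mu_j$,
\begin{equation}\label{Wbound}
0\preceq W\preceq\operatorname{diag}(\hat\mu),\qquad\sum_j\hat\mu_j\le n,\qquad|\hat\mu|=O_P(\sqrt n),
\end{equation}
the last relation by Theorem~\ref{T:limit}(iii). Below, $c$ denotes positive constants.

\emph{Step 1: $\X^\top W\X\succeq cnI$ w.h.p.} Let $\varepsilon>0$ be small. Put $J_0=\{j:Z_j\ge t_0+\varepsilon\}$ and $J=\{j\in J_0:\hat\eta_j\ge-M\}$. By \eqref{W2} we can choose $M$ so that w.h.p.\ $J$ omits at most $\varepsilon n$ elements of $J_0$.

By \eqref{dabs}, w.h.p.\ at least $nH^1(t_0+\varepsilon)/2$ events satisfy $Z_i\le t_0+\varepsilon$ and $d_i\le1$. For these events $\pi_{ij}\ge c/n$ for all $j\in J$, because $s_\eta$ is bounded on $[0,t_0+\varepsilon]$. Hence
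\[
y^\top Wy\ge c\,|\Pi_Jy|^2,
\]
where $\Pi_J$ restricts a vector to $J$ and subtracts its mean over $J$.

Given $(G_i,Z_i,\delta_i)_{i\le n}$, there are at most $(e/\varepsilon)^{\varepsilon n}$ candidates for $J$. For each candidate, restrict the columns of $A$ to $J$ and project them onto the orthogonal complement of the constants and $G$. In an orthonormal basis this is a standard Gaussian matrix, w.h.p.\ with at least $(1-t_0-3\varepsilon)n$ rows.

Put $c_0=(\sqrt{1-t_0}-\sqrt\kappa)/3$, which is positive by \eqref{t0}. For small $\varepsilon$, \eqref{DS} shows that the smallest singular value exceeds $c_0\sqrt n$, except with probability $e^{-c_0^2n/2}$. For small $\varepsilon$ the union bound over the candidates tends to zero. So w.h.p.\ $|\Pi_J\X\beta|\ge c_0\sqrt n|b|$ for all $\beta=(\alpha,b)$.

Next, w.h.p.\ $J$ has at least $\kappa n$ elements, and no interval of length $\kappa$ contains more than $\kappa n/2$ of the $G_i$. Therefore $|\Pi_JG|\ge c\sqrt n$. Also w.h.p.\ $|Ab|\le3\sqrt n|b|$ for all $b$. Thus
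\[
|\Pi_J\X\beta|\ge\sqrt n\max\{c_0|b|,\ c|\alpha|-3|b|\},
\]
which proves the claim.

\emph{Step 2: a quadratic expansion of the profile.} Put
\[
P=\X_0(\X_0^\top W\X_0)^{-1}\X_0^\top W,\qquad B=W(I-P).
\]
Both depend only on the reduced data, and $0\preceq B\preceq W$. If $x_{0i}^\top$ is the $i$th row of $\X_0$, the $i$th row of $P$ has squared norm at most
\[
\|W\|_{\rm op}\,x_{0i}^\top(\X_0^\top W\X_0)^{-1}x_{0i}.
\]
This is $O_P(\sqrt n)$ uniformly in $i$, by Step 1, \eqref{Wbound} and $\max_i|x_{0i}|^2=O_P(n)$. Given the reduced data, the entries of $(I-P)\X_1$ are centered Gaussian. Their largest absolute value is therefore $O_P(n^{1/4}\sqrt{\log n})$.

For $v\in\R^q$, put $\Delta=(I-P)\X_1v/\sqrt n$ and $\omega=\max_j|\Delta_j|$. Then $\omega\toP0$ uniformly for bounded $v$. Consider the convex function
\[
f(v)=\inf_{\zeta\in\R^{p-q}}n\{L_n(\hat\eta+\X_0\zeta+\X_1v/\sqrt n)-L_n(\hat\eta)\}.
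\]
We have $\X_0^\top\hat r=0$ and $\X_0^\top W\Delta=0$. So for every $y=\X_0\zeta+\X_1v/\sqrt n$,
\[
\hat r^\top y=\hat r^\top\X_1v/\sqrt n,\qquad\Delta^\top Wy=\Delta^\top W\Delta=v^\top\X_1^\top B\X_1v/n.
\]

For the particular choice $y=\Delta$, the sum in \eqref{breg} is at most $\frac12e^{2\omega}\Delta^\top W\Delta$. For a lower bound valid for all $y$, let $\omega<1/2$ and $\bar\Delta=\Delta-\E_{\pi_i}\Delta$. Jensen's inequality under the probability vector with entries $\pi_{ij}(1+\bar\Delta_j)$ gives
\[
\log\E_{\pi_i}e^{y-\E_{\pi_i}y}\ge\operatorname{cov}_{\pi_i}(\Delta,y)-\E_{\pi_i}[(1+\bar\Delta)\log(1+\bar\Delta)]
\ge\operatorname{cov}_{\pi_i}(\Delta,y)-\frac{\var_{\pi_i}(\Delta)}{2(1-2\omega)}.
\]
Summing over the events and combining the two bounds,
\[
f(v)=\hat r^\top\X_1v/\sqrt n+\{\tfrac12+O(\omega)\}\,v^\top\X_1^\top B\X_1v/n.
\]

By \eqref{Wbound}, the Frobenius norm of $B$ is $O_P(\sqrt n)$. Chebyshev's inequality, applied given the reduced data, yields $\X_1^\top B\X_1/n=c_nI+o_P(1)$ with $c_n=\operatorname{tr}(B)/n\le1$. The matrix $\X_1^\top B\X_1$ is a Schur complement in $\X^\top W\X$, so $c_n\ge c$ w.h.p.\ by Step 1. On the event $\hat r\ne0$, the vector $N=\X_1^\top\hat r/|\hat r|$ is standard normal given the reduced data. Uniformly for bounded $v$, we have shown that
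\[
f(v)=\|r\|N^\top v+\tfrac12c_n|v|^2+o_P(1).
\]
Since $f$ is convex and $c_n$ is bounded away from zero, the minimizer $\hat v$ of $f$ and $\mathrm{LR}_n=-2f(\hat v)$ satisfy
\begin{equation}\label{LR}
\hat v=-\frac{\|r\|}{c_n}N+o_P(1),\qquad\mathrm{LR}_n=\frac{\|r\|^2}{c_n}|N|^2+o_P(1).
\end{equation}

\emph{Step 3: the limit of $c_n$.} The vector $\hat v/\sqrt n$ consists of the last $q$ coordinates of the unrestricted estimator. By Corollary~\ref{C:normal}, $\hat v_1\tod N(0,\sigma^2/\kappa)$. Let $c_\infty$ be a limit in law of $c_n$ along a subsequence. Since $c_n$ depends only on the reduced data, comparing characteristic functions in \eqref{LR} gives
\[
\E\exp\Big(-\frac{u^2\|r\|^2}{2c_\infty^2}\Big)=\exp\Big(-\frac{u^2\sigma^2}{2\kappa}\Big),\qquad u\in\R.
\]
By uniqueness of Laplace transforms and \eqref{ident}, $c_\infty=\sqrt\kappa\|r\|/\sigma=\kappa/\tau$ almost surely. Hence $c_n\toP\kappa/\tau$. Finally $\|r\|^2\tau/\kappa=\sigma^2/\tau$, so \eqref{LR} gives the first assertion. The second follows from Corollary~\ref{C:obs}.
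\end{proof}

\end{document}
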